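\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\KN}{\mathbf{KN}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mf}{\mathfrak}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\ov}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\wt}{\mathrm{wt}}
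\newcommand{\zero}{\mathbf{0}}
\newcommand{\body}{\mathtt{body}}
\newcommand{\tail}{\mathtt{tail}}

\begin{document}

\title[Lusztig data of KN tableaux: a short proof]
{A short proof of the embedding of Kashiwara-Nakashima tableaux into Lusztig data in types $B$ and $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwon showed that, for a certain family of reduced expressions, the Lusztig datum of a Kashiwara-Nakashima tableau of type $B$ or $C$ is computed by jeu de taquin and the RSK algorithm. We give a short proof of this theorem. Each step of the separation algorithm is identified with a canonical isomorphism on three spin columns. A multiplicity one argument for the Levi subalgebra of type $A$ then removes the need to follow the last Kashiwara operator through RSK.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a simple Lie algebra of type $B_n$ or $C_n$. The crystal $B(\omega_\la)$ of an irreducible $U_q(\g)$-module embeds, after a shift of weights, into the crystal $B(\infty)$ \cite{Kas91}. A model for the first crystal is the set $\KN_\la$ of Kashiwara-Nakashima (KN) tableaux \cite{KN}. A model for the second is the set $\B_\bi$ of Lusztig data attached to a reduced expression $\bi$ of the longest element $w_0$ \cite{Lu90,Lu93,S94}. One would like to read off the Lusztig datum directly from the tableau.

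Kwon \cite{K18} solved this problem when the unfolding of $\bi$ to type $A_{2n-1}$ is adapted to the quiver whose only sink is the middle vertex. Up to shifts of weights, his algorithm is a composite
\begin{equation}\label{eq:Xi}
\Xi_\la:\ \KN_\la \xrightarrow{\ \Psi_\la\ } \bT_\la \xrightarrow{\ \Theta_\la\ } \V_\la \xrightarrow{\ \Phi_\la\ } \B_\bi\otimes T_{\omega_\la}.
\end{equation}
The map $\Psi_\la$ splits each column into two spin columns. The {\em separation} $\Theta_\la$ rearranges these by jeu de taquin into two Young tableaux, the {\em body} and the {\em tail}. The map $\Phi_\la$ applies inverse RSK to the body and counts the entries in each row of the tail. The main theorem \cite[Theorem 5.9]{K18} states that $\Xi_\la$ is an embedding of crystals. Our aim is a short proof of this theorem, for the same map and the same range of $\la$ and $\bi$ (Theorem \ref{thm:main}).

We first comment on earlier work. The proof in \cite{K18} shows that each arrow in \eqref{eq:Xi} is a morphism of $\g$-crystals. It relies on the theory of the spinor model \cite{K15}, the crystal of a parabolic Verma module and its compatibility with RSK \cite{K09,K12}, Reineke's description of $B(\infty)$ \cite{Re}, and the folding of PBW crystals. Its core consists of two inductions on the number of columns, each with a long case analysis \cite[Lemma 5.2, Theorem 5.7]{K18}. Types $A$ and $D$ are treated along similar lines in \cite{K18A} and \cite{JK21}. We are not aware of another proof in types $B$ and $C$.

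Our proof uses none of these results. It rests on two observations.

The first concerns the separation. Follow one of its steps on the highest weight element, together with one neighbouring column. The step takes the form $(\emptyset,H_a,\emptyset)\mapsto(H_a,\emptyset,\emptyset)$, and these two triples generate isomorphic crystals. We show that the slide agrees with this isomorphism (Lemma \ref{lem:three}). There is only one way in which this could fail, and it is excluded because the rows of a KN tableau are weakly increasing. It follows at once that the separated tableau is semistandard and that $\tf_n$ does not change its tail.

The second observation is that nothing more needs to be known about $\tf_n$. The possible bodies form a multiplicity free crystal for the Levi subalgebra $\mf l$ of type $A_{n-1}$. Hence an $\mf l$-highest weight element is determined by its tail and its weight, and an induction identifies $\Xi_\la$ with the canonical embedding.

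Besides the general theory of crystals, we use the theorem of Kashiwara and Nakashima, the rank two transition maps of Lusztig data, and standard facts on tableaux of type $A$. These are stated in Sections \ref{sec:prel} and \ref{subsec:pairs}. Several auxiliary steps, which we prove here, follow known ideas. The three maps in \eqref{eq:Xi} are Kwon's, and the splitting of a column into two spin columns already appears in Lecouvey \cite[Section 4.1]{Le03}. The reduction of type $C$ to type $B$ is an instance of Kashiwara's similarity \cite{Kas96}. Lemma \ref{lem:signature} follows the method of Salisbury, Schultze and Tingley \cite{SST} (see \cite{JK19} for type $D$), and Lemma \ref{lem:symmetric} folds the bicrystal of matrices as in \cite{K09}. A related use of type $A$ slides on spin columns, to describe symplectic jeu de taquin, is found in \cite{HeK}.

Section \ref{sec:prel} collects the background. Sections \ref{sec:spinor} and \ref{sec:Lusztig} deal with $\Psi_\la$ and $\Phi_\la$, respectively. In Section \ref{sec:main} we study the separation and prove the theorem.

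\section{Preliminaries}\label{sec:prel}

\subsection{Notations}
Fix $n\geq 2$. Put $\ep=1$ if $\g=\mf b_n$ and $\ep=2$ if $\g=\mf c_n$. The simple roots are $\alpha_i=\ep_i-\ep_{i+1}$ for $i<n$ and $\alpha_n=\ep\ep_n$, and $\mf l$ is the Levi subalgebra with simple roots $\alpha_1,\dots,\alpha_{n-1}$. We use the alphabet
\[
1<\dots<n<0<\ov n<\dots<\ov 1,
\]
where $k$, $0$, $\ov k$ have weights $\ep_k$, $0$, $-\ep_k$. For a skew shape $\eta$, we write $SST(\eta)$ for the set of semistandard tableaux of shape $\eta$ with entries in $[\ov n]=\{\ov n,\dots,\ov 1\}$. For a partition $\tau$, we write $\tau'$ for its conjugate and $\tau^\pi$ for its rotation by $180^\circ$.

\subsection{Crystals}
Our references are \cite{HK,Kas95}. The {\em $i$-signature} of $b_1\otimes\dots\otimes b_r$ is obtained by writing $-^{\varepsilon_i(b_j)}+^{\varphi_i(b_j)}$ for $j=1,\dots,r$. It is {\em reduced} by repeatedly cancelling adjacent pairs $+-$. Then $\te_i$ acts on the factor with the rightmost surviving $-$, and $\tf_i$ on the factor with the leftmost surviving $+$. The result is $\zero$ if there is no such sign. On a block of consecutive factors, $\tf_i$ acts either trivially or as $\tf_i$.

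A tensor product of crystals $B(\Lambda)$ with $\Lambda$ dominant is a disjoint union of such crystals. In particular, highest weight elements of equal weight generate isomorphic components. By an {\em $\mf l$-map} we mean a map which commutes with $\te_i$ and $\tf_i$ for all $i<n$, with the convention $\zero\mapsto\zero$.

There is an injection $\iota:B(\Lambda)\to B(\infty)$ which preserves highest weight elements and commutes with every $\te_i$, such that $b\mapsto\iota(b)\otimes t_\Lambda$ is an embedding of crystals $B(\Lambda)\to B(\infty)\otimes T_\Lambda$ \cite{Kas91,Kas95}. Here $T_\Lambda=\{t_\Lambda\}$ only shifts weights by $\Lambda$.

\subsection{Tableaux and matrices}
The set $[\ov n]$ is an $\mf l$-crystal with $\tf_i(\ov{i+1})=\ov i$. A tableau is read either by rows or by columns, always from top to bottom and from right to left. Put $\V=\bigsqcup_\tau SST(\tau^\pi)$, where $\tau$ has at most $n$ parts. The following is standard \cite{HK,vL01}.
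\begin{itemize}
\item[(A1)] Both readings define the same $\mf l$-crystal structure on $SST(\eta)$. The crystal $SST(\tau^\pi)$ is connected, with highest weight $-\sum_k\tau_k\ep_{n+1-k}$. Hence a highest weight element of $\V$ is determined by its weight.
\end{itemize}

Let $\bm=(m_{lk})$ be an $n\times n$ matrix of non-negative integers, with rows and columns listed in the order $n,\dots,1$. We identify it with $R_n\otimes\dots\otimes R_1$, where $R_l$ is the one-row tableau with $m_{lk}$ entries $\ov k$. Thus row $l$ has $i$-signature $-^{m_{li}}+^{m_{l,i+1}}$. Place $R_n,\dots,R_1$ corner to corner from northeast to southwest, and slide them by jeu de taquin to a tableau $P(\bm)\in\V$. The same tableau is obtained by the reverse column insertion used in \cite{K18}. We need the RSK correspondence in Burge's form; see \cite[Appendix A.4]{Ful} and \cite{La,vL06}.
\begin{itemize}
\item[(A2)] The map $\bm\mapsto(P(\bm),P(\bm^t))$ is a bijection onto the pairs of elements of $\V$ of equal shape. The map $P$ is a weight preserving $\mf l$-map, and $P((\te_i\bm)^t)=P(\bm^t)$ whenever $\te_i\bm\neq\zero$.
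\end{itemize}
In particular, $P$ restricts to a bijection $\kappa$ from the symmetric matrices onto $\V$.

\subsection{Lusztig data}
A reduced expression $\bi=(i_1,\dots,i_{n^2})$ of $w_0$ lists the positive roots as $\beta_t=s_{i_1}\cdots s_{i_{t-1}}(\alpha_{i_t})$. Its PBW basis identifies $B(\infty)$ with the set $\B_\bi$ of families $\bd=(d_\beta)$ of non-negative integers indexed by the positive roots, and $\wt(\bd)=-\sum d_\beta\beta$. The operator $\te_{i_1}$ lowers $d_{\beta_1}$ by one, and gives $\zero$ if $d_{\beta_1}=0$ \cite{Lu93,S94}.

A braid move reverses two, three or four consecutive roots, and changes the data at these roots only. The rules are due to Lusztig and to Berenstein and Zelevinsky \cite{Lu90,BZ}; see also \cite[Section 2.3]{SST}. A commutation changes no $d_\beta$. In a three-term move, the data at $(\beta,\beta+\alpha,\alpha)$ change by
\begin{equation}\label{eq:3move}
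(p,q,x)\longmapsto(p+q-\rho,\ \rho,\ q+x-\rho),\qquad \rho=\min\{p,x\}.
\end{equation}
In a four-term move on $(\ep\ep_{i+1},\ \ep_i+\ep_{i+1},\ \ep\ep_i,\ \alpha_i)$, write the data at these roots as $(p/\ep,q,r/\ep,x)$ and put $s=\min\{p,r\}$. Then
\begin{equation}\label{eq:4move}
\begin{gathered}
(p,q,r,x)\longmapsto(p+2q+r-\rho_2,\ \rho_2-\rho_1,\ 2\rho_1-\rho_2,\ q+r+x-\rho_1),\\
\rho_1=\min\{x+s,\ p+q\},\qquad \rho_2=\min\{2x+s,\ p+2q\}.
\end{gathered}
\end{equation}
(The minima $\pi_1,\pi_2$ of \cite{SST} are $\rho_1,\rho_2$ in type $B$ and $\rho_2/2,\rho_1$ in type $C$.)

\subsection{Kashiwara-Nakashima tableaux}
The letters form the $\mf b_n$-crystal
\[
1\xrightarrow{1}\cdots\xrightarrow{n-1}n\xrightarrow{n}0\xrightarrow{n}\ov n\xrightarrow{n-1}\cdots\xrightarrow{1}\ov 1 .
\]
For $\mf c_n$, the letter $0$ is omitted and $\tf_n(n)=\ov n$. Let $\E$ be the set of subsets of $[\ov n]$, viewed as one-column tableaux. It is the spin crystal of $\mf b_n$: the operator $\tf_n$ adds $\ov n$ if it is absent, and $\emptyset$ has weight $\frac12\sum_k\ep_k$. So $U\in\E$ has $n$-signature $-$ if $\ov n\in U$, and $+$ otherwise.

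Let $\mu$ be a partition with at most $n$ parts. Let $\la=\mu$ or, for $\mf b_n$ only, $\la=\mu+(\frac12,\dots,\frac12)$. We call the latter the {\em spin case}. Put
\[
\omega_\la=\sum_k\la_k\ep_k,\qquad \ell=\mu_1,\qquad a_k=n-\mu'_k,\qquad \nu=(a_\ell,\dots,a_1)'.
\]
As in \cite{K18}, we rotate the tableaux of \cite{KN} by $180^\circ$ and exchange $k$ with $\ov k$. A tableau $T\in\KN^\g_\la$ then has bottom-aligned columns $T_\ell,\dots,T_1$ from left to right, where $T_k$ has height $n-a_k$. In the spin case there is a further column $T_0$ on the right. It has height $n$, contains exactly one of $k,\ov k$ for each $k$, and is identified with its set of barred entries in $\E$. We need only the following properties from \cite{KN}.
\begin{itemize}
\item[(K1)] Rows and columns weakly increase. Only $0$ may repeat in a column, and $0$ does not repeat in a row.
\item[(K2)] For a column $C$, let $N_C(k)$ be the number of its entries which are $\leq k$ or $\geq\ov k$. If $k,\ov k\in C$, then $N_C(k)\leq k$.
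\item[(K3)] Regard $T$ as $T_1\otimes\dots\otimes T_\ell$, each column being read downwards, preceded by $T_0$ in the spin case. Then $\KN^\g_\la\cong B(\omega_\la)$. The highest weight element has the entries $1,2,3,\dots$ in every column.
\end{itemize}
For a word without $0$, the $n$-signature in type $B$ is that in type $C$ with every sign doubled. So the operator $\tf_n$ of type $C$ is the operator $\tf_n^2$ of type $B$, and (K3) gives, for $\la=\mu$,
\begin{equation}\label{eq:CinB}
\KN^{\mf c_n}_\la\subset\KN^{\mf b_n}_\la .
\end{equation}
The maps $\Psi_\la$ and $\Theta_\la$ are defined by the same formulas in both types. We may therefore study them in type $B$.

\section{Spinor model}\label{sec:spinor}

\subsection{Pairs of columns}\label{subsec:pairs}
We write $(U_r,\dots,U_1)$ for the element $U_1\otimes\dots\otimes U_r$ of the $\mf b_n$-crystal $\E^{\otimes r}$. Signatures are always written in the order of the tensor factors.

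Given $(U,V)\in\E^{\otimes2}$, place $U$ to the left of $V$ so that they form a semistandard skew tableau with as many common rows as possible. Let $\F(U,V)$ be the result of the jeu de taquin slide into the cell above $U$, or $\zero$ if $V$ does not extend above $U$.

This slide has a well-known description by brackets \cite{La,vL06}. For $x=\ov n,\dots,\ov 1$ in turn, write ``$($'' if $x\in U$ and then ``$)$'' if $x\in V$. Call $x\in V$ {\em free} if its closing bracket is unmatched. A free letter does not lie in $U$.
\begin{itemize}
\item[(A3)] The operator $\F^a$ moves the $a$ largest free letters from $V$ to $U$, and gives $\zero$ if there are fewer than $a$. The pairs on which it is non-zero form a union of $\mf l$-components, on which it is an $\mf l$-map.
\end{itemize}
We write $\F_j$ for $\F$ applied to the columns $(U_{j+1},U_j)$ of a tuple.

\begin{lem}\label{lem:two}
Suppose that $\F^a(U,V)$ and $\tf_n(U,V)$ are non-zero, and that $\F^a$ does not move $\ov n$ in $(U,V)$. Then $\F^a$ moves the same letters in $\tf_n(U,V)$ as in $(U,V)$.
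\end{lem}

\begin{proof}
The brackets of $\ov n$ come first. Under $\tf_n$ they change from nothing to ``$)$'', or from ``$)$'' to ``$(\,)$''. None of these strings interacts with later brackets, so the free letters other than $\ov n$ stay the same.
\end{proof}

\subsection{From KN tableaux to spin columns}
For a KN column $C$ of height $n-a$, put
\begin{equation}\label{eq:Psi}
\Psi(C)=\F^a(U,V),\qquad U=C\cap[\ov n],\qquad V=\{\,\ov k\mid 1\leq k\leq n,\ k\notin C\,\}.
\end{equation}
For $T\in\KN^\g_\la$, let $\Psi_\la(T)=(U_{2\ell},\dots,U_1)$, where $(U_{2k},U_{2k-1})=\Psi(T_k)$. In the spin case we append $U_0=T_0$ on the right. Let $H_a=\{\ov n,\dots,\ov{n-a+1}\}$.

\begin{df}
Let $\bC$ be a connected component of a tensor power of $\E$, with highest weight element $\bH$. For $\bU\in\bC$, let $b_j(\bU)$ be the height of the $j$th column of $\bU$ minus the height of the $j$th column of $\bH$. We call $\bC$ {\em monotone} if $b_j(\bU)\geq b_{j+1}(\bU)$ for all $j$ and all $\bU\in\bC$.
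\end{df}

Note that $b_j(\bU)\geq0$, because no $\tf_i$ shortens a column.

\begin{prop}\label{prop:Psi}
The map $\Psi_\la$ is an isomorphism from $\KN^{\mf b_n}_\la$ onto a monotone component $\bT_\la$. The highest weight element of $\bT_\la$ has $H_{a_k}$ in column $2k$ for $1\leq k\leq\ell$, and its other columns are empty.
\end{prop}

\begin{proof}
Let $C,U,V$ be as in \eqref{eq:Psi}, and let $z$ be the number of zeros in $C$. We have $N_C(k)\leq k$ for every $k$, since the least $k$ violating this would have $k,\ov k\in C$, contrary to (K2). In other words, $V$ has at least as many letters $\geq\ov k$ as $U$. Hence every opening bracket is matched, and there are exactly $|V|-|U|=a+z$ free letters. So $\Psi(C)\neq\zero$, and $\F^a$ moves all free letters but the $z$ smallest.

Clearly $\Psi$ preserves weights. For $i<n$, the letter $0$ contributes no sign, and the passage from $C\cap\{1,\dots,n\}$ to $V$ commutes with $\te_i$ and $\tf_i$. So $\Psi$ is an $\mf l$-map by (A3). For $i=n$ we have the following table.
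\[
\begin{array}{c|c|c|c}
\text{letters $n,0,\ov n$ of $C$}&\text{reduced signature}&\text{$\ov n$ lies in}&\text{signature of $\Psi(C)$}\\ \hline
n\,0^z & ++ & \text{neither} & ++\\
0^z\ \ (z>0) & -+ & \text{$V$, and stays} & -+\\
0^z\,\ov n & -- & \text{$U$ and $V$} & --\\
n\,0^z\,\ov n & \text{empty} & U & +-\\
\text{none} & \text{empty} & \text{$V$, and moves} & +-
\end{array}
\]
Thus $C$ and $\Psi(C)$ have the same reduced $n$-signature. The non-trivial $n$-strings are $n0^z\to0^{z+1}\to0^z\ov n$. Along such a string $(U,V)$ changes by $\tf_n$, and $\F^a$ does not move $\ov n$. So $\Psi$ commutes with $\tf_n$ by Lemma \ref{lem:two}. It follows that $\Psi_\la$ commutes with all Kashiwara operators, and by (K3) it is an isomorphism onto a component. The highest weight element is as stated, since $\Psi$ sends the column $1,\dots,n-a$ to $(H_a,\emptyset)$.

For $\Psi_\la(T)$, the column heights $|U|+a$ and $|V|-a=|U|+z$ give
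\begin{equation}\label{eq:b}
b_{2k}=\#\{\text{entries $\geq\ov n$ of }T_k\},\qquad b_{2k-1}=\#\{\text{entries $\geq0$ of }T_k\}.
\end{equation}
The first formula also holds for $k=0$ in the spin case. Hence $b_{2k-1}\geq b_{2k}$. By (K1), the right neighbour of an entry $\geq0$ is $\geq\ov n$. Hence $b_{2k}\geq b_{2k+1}$.
\end{proof}

\section{Lusztig data and the Levi subalgebra}\label{sec:Lusztig}

\subsection{Crystal structure on Lusztig data}
Let $\ov\bi$ be obtained from $\bi$ by replacing each letter $i<n$ by the two letters $i,2n-i$. From now on we assume that $\ov\bi$ is adapted to the quiver
\[
\Omega_0:\quad 1\to2\to\dots\to n\leftarrow\dots\leftarrow 2n-1 .
\]
This means that each letter in turn is a sink, the arrows at it being reversed after each use.

\begin{lem}\label{lem:word}
Up to commutations, $\bi$ consists of $n$ copies of $(n,n-1,\dots,1)$. If the copies are numbered $l=n,\dots,1$ from the left, then copy $l$ has the roots
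\[
\ep\ep_l,\quad \ep_l+\ep_{l-1},\ \dots,\ \ep_l+\ep_1,\quad \ep_l-\ep_n,\ \dots,\ \ep_l-\ep_{l+1}.
\]
\end{lem}

\begin{proof}
For $k<n$, the arrow between $k$ and $k+1$ forces these letters to alternate in $\bi$, starting with $k+1$. So $k$ occurs at most as often as $k+1$. The letter $n$ occurs $n$ times, once for each root $\ep\ep_l$. As $\bi$ has length $n^2$, every letter occurs $n$ times. Each pair of non-commuting letters therefore appears in the same pattern as in $(n,\dots,1)^n$, which proves the first claim. The roots of copy $n$ are found directly. Those of the next copies are obtained by applying $s_n\cdots s_1$, which sends $\ep_1$ to $-\ep_n$ and $\ep_k$ to $\ep_{k-1}$ for $k>1$.
\end{proof}

We may thus take $\bi=(n,\dots,1)^n$. We record $\bd\in\B_\bi$ as a pair $(\bm,\bd^-)$, where
\[
m_{kl}=m_{lk}=d_{\ep_k+\ep_l},\qquad d^-_{kl}=d_{\ep_k-\ep_l}\quad(k<l),\qquad m_{ll}=\ep\, d_{\ep\ep_l}.
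\]
So $\bm$ is an arbitrary symmetric matrix with diagonal divisible by $\ep$. Since $\bi$ begins with $n$,
\begin{equation}\label{eq:en}
\text{$\te_n$ does not change $\bd^-$.}
\end{equation}

Fix $i<n$. The {\em packets} of $\bd$ are, in this order:
\begin{itemize}
\item the pairs $(m_{l,i+1},m_{li})$ for $l=n,\dots,i+2$;
\item the triple $(m_{i+1,i+1},m_{i,i+1},m_{ii})$;
\item the pairs $(m_{l,i+1},m_{li})$ for $l=i-1,\dots,1$;
\item the pairs $(d^-_{i+1,l},d^-_{il})$ for $l=n,\dots,i+2$;
\item the singleton $(d^-_{i,i+1})$.
\end{itemize}
We give $(x)$, $(p,q)$ and $(p,q,r)$ the signatures $-^x$, $\,-^q+^p$ and $\,-^q+^p-^r+^q$. To {\em raise} a packet is to apply $(x)\mapsto(x-1)$, $(p,q)\mapsto(p+1,q-1)$, or
\begin{equation}\label{eq:raise}
(p,q,r)\longmapsto
\begin{cases}
(p+2,\,q-1,\,r)&\text{if }p\geq r,\\
(p+1,\,q,\,r-1)&\text{if }p=r-1,\\
(p,\,q+1,\,r-2)&\text{if }p\leq r-2.
\end{cases}
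\end{equation}

\begin{lem}\label{lem:signature}
Concatenate the signatures of the packets and reduce. If no $-$ survives, then $\te_i\bd=\zero$. Otherwise $\te_i$ raises the packet with the rightmost surviving $-$, and changes nothing else.
\end{lem}

\begin{proof}
We move $\alpha_i$, the last root of copy $i$, to the front. By commutations, the copies $i+1$ and $i$ become
\[
(n,n-1,n)\,(n-2,n-1)\cdots(2,3)\,(1,2)\,(1).
\]
The root $\alpha_i$ crosses each group $(k,k+1)$ by a three-term move, and the first group by a four-term move. It then crosses each earlier copy by $(n,\dots,1)(k)\to(k-1)(n,\dots,1)$, which consists of commutations and one three-term move. By Lemma \ref{lem:word}, the data met in the three-term and four-term moves are exactly the pairs and the triple listed above, from last to first.

Consider one such move. Let the packet have reduced signature $-^u+^v$, and let $x$ and $x'$ be the data at $\alpha_i$ before and after the move. We claim:
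\begin{itemize}
\item[(a)] $x'=u+\max\{x-v,0\}$.
\item[(b)] Let $x'>0$. Lowering $x'$ by one and undoing the move has the effect of lowering $x$ by one if $x>v$, and of raising the packet if $x\leq v$.
\end{itemize}
Here $(u,v)=(q,p)$ for a pair, and $(u,v)=(q+r-s,\ p+q-s)$ for the triple. So (a) is read off from \eqref{eq:3move} and \eqref{eq:4move}. The changes proposed in (b) keep the data non-negative, as $x'>0$. They fix $p+q$ and lower $q+x$ by one for a pair, and they fix $p+2q+r$ and lower $q+r+x$ by one for the triple. It remains to see that they fix the minima. This is clear for $\rho$. For the triple with $x>v$, we have $\rho_1=p+q$ and $\rho_2=p+2q$ both before and after lowering $x$. For the triple with $x\leq v$, the rule \eqref{eq:raise} fixes $s$ and $p+2q$ and increases $p+q$, so it fixes $\rho_2$ and $\rho_1=x+s$. This proves (b).

By (a), the datum at $\alpha_i$ is at each stage the number of surviving $-$ in the packets crossed so far, together with the singleton. Once $\alpha_i$ is in front, $\te_i$ lowers this number by one, or gives $\zero$ if it vanishes. Undoing the moves by (b) gives the lemma.
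\end{proof}

\subsection{From pairs of tableaux to Lusztig data}
The first three kinds of packets make sense for any symmetric matrix $\bm$. Their signatures concatenate to the $i$-signature of $\bm$, with the triple accounting for rows $i+1$ and $i$.

\begin{lem}\label{lem:symmetric}
Let $\bm$ be symmetric with $\te_i\bm\neq\zero$. Let $\bm'$ be the symmetric matrix obtained by raising the packet with the rightmost surviving $-$. Then $P(\bm')=\te_iP(\bm)$.
\end{lem}

\begin{proof}
It suffices to show that $\bm'=\te_i((\te_i\bm)^t)$, for then (A2) gives $P(\bm')=P((\bm')^t)=P(\te_i\bm)=\te_iP(\bm)$.

Suppose that $\te_i$ acts on $\bm$ in row $l$. If $l\neq i,i+1$, then $(\te_i\bm)^t$ and $\bm$ agree in columns $i+1$ and $i$. So $\te_i$ acts in row $l$ again and yields $\bm'$. Otherwise $(\te_i\bm)^t$ differs from $\bm$ only in the block $\left(\begin{smallmatrix}p&q\\q&r\end{smallmatrix}\right)$ in rows and columns $i+1,i$, which becomes
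\[
\begin{pmatrix}p+1&q\\q-1&r\end{pmatrix}\ \text{ if }p\geq r,\qquad
\begin{pmatrix}p&q+1\\q&r-1\end{pmatrix}\ \text{ if }p<r.
\]
The reduced signature of the block is unchanged. So $\te_i$ acts in this block again, and the outcome is \eqref{eq:raise}.
\end{proof}

Raising preserves the number of odd diagonal entries, and the highest weight element of $SST(\tau^\pi)$ is $\kappa(\mathrm{diag}(\tau_1,\dots,\tau_n))$. So Lemma \ref{lem:symmetric} gives the classical fact that, for $V\in SST(\tau^\pi)$, the matrix $\kappa^{-1}(V)$ has as many odd diagonal entries as $\tau$ has odd parts. Hence $\kappa$ maps the symmetric matrices with diagonal divisible by $\ep$ onto the set $\V^\g$ of tableaux in $\V$ with all row lengths divisible by $\ep$.

Let $\V_\la$ be the $\mf l$-crystal $\V^\g\otimes SST(\nu)$. For $V_1\otimes V_2\in\V_\la$, define
\[
\bd(V_1\otimes V_2)=(\kappa^{-1}(V_1),\bd^-)\in\B_\bi,
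\]
where $d^-_{kl}$ is the number of entries $\ov k$ in row $n+1-l$ of $V_2$, for $k<l$. Put $\bd(\zero)=\zero$ and $\Phi_\la(V)=\bd(V)\otimes t_{\omega_\la}$. All entries in row $n+1-l$ of $V_2$ are $\geq\ov l$. Therefore
\begin{equation}\label{eq:wt}
\wt(\bd(V_1\otimes V_2))=\wt(V_1)+\wt(V_2)-\wt(H_\nu),
\end{equation}
where $H_\nu\in SST(\nu)$ is the tableau with columns $H_{a_\ell},\dots,H_{a_1}$.

\begin{prop}\label{prop:Phi}
For $V\in\V_\la$ and $i<n$, we have $\te_i\,\bd(V)=\bd(\te_iV)$.
\end{prop}

\begin{proof}
Let $V=V_1\otimes V_2$ and $\bm=\kappa^{-1}(V_1)$. For $l\geq i+2$, row $n+1-l$ of $V_2$ has the signature of the pair $(d^-_{i+1,l},d^-_{il})$. Row $n-i$ contributes the signature of the singleton, followed by some signs $+$. These cancel the signs $-$ of row $n+1-i$, since each $\ov i$ in that row lies below an $\ov{i+1}$. Lower rows contribute nothing. So $\bm\otimes V_2$ and the packets of $\bd(V)$ have the same surviving signs $-$.

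If none survives, both sides are $\zero$. If the rightmost one lies in $V_2$, then changing its $\ov i$ to $\ov{i+1}$ raises the corresponding packet, and Lemma \ref{lem:signature} applies. If it lies in $\bm$, we use Lemmas \ref{lem:signature} and \ref{lem:symmetric}.
\end{proof}

\section{Embedding of KN tableaux into Lusztig data}\label{sec:main}

\subsection{Separation algorithm}

\begin{lem}\label{lem:three}
Let $\bC$ be a monotone component whose highest weight element has $(\emptyset,H_a,\emptyset)$ in the columns $j+1,j,j-1$. Then $\F_j^a$ is an isomorphism of $\mf b_n$-crystals from $\bC$ onto a monotone component, and it preserves all the numbers $b_k$.
\end{lem}

\begin{proof}
The triples $(\emptyset,H_a,\emptyset)$ and $(H_a,\emptyset,\emptyset)$ are highest weight elements of $\E^{\otimes3}$ of equal weight. Let $R$ be the isomorphism between their components. Applied to the columns $j+1,j,j-1$, it gives an isomorphism from $\bC$ onto a component. We show that this isomorphism equals $\F_j^a$. The rest then follows, since $\F^a_j$ changes the column heights of all elements of $\bC$ in the same way.

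The two maps agree on the highest weight element. Suppose that they agree on $\bU\in\bC$, and let $\bU'=\tf_i\bU\neq\zero$. Let $u=(U,V,W)$ and $u'$ be the triples of columns $j+1,j,j-1$ of $\bU$ and $\bU'$. If $u'=u$ there is nothing to prove. Otherwise $u'=\tf_iu$ and $R(u')=\tf_iR(u)=\tf_i\F_j^au$, so we must show that
\begin{equation}\label{eq:commute}
\F_j^a\tf_iu=\tf_i\F_j^au.
\end{equation}
For $i<n$ this is (A3). Let $i=n$.

Suppose that $\F^a$ moves $\ov n$ in $(U,V)$. Then $\ov n\in V\setminus U$, so $u$ has $n$-signature $\pm-+$, and $\tf_n$ adds a letter to $U$. As $\ov n$ is the smallest letter, there are only $a$ free letters, whence $|V|-a\leq|U|$. Thus
\[
b_j(\bU')=|V|-a<|U|+1=b_{j+1}(\bU'),
\]
which is impossible because $\bC$ is monotone.

So $\ov n$ is not moved. Then $u$ and $\F_j^au$ have the same $n$-signature, and $\tf_n$ adds $\ov n$ to the same column in both. If this column is $W$, then \eqref{eq:commute} is clear. Otherwise it follows from Lemma \ref{lem:two}.
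\end{proof}

Let $T\in\KN^\g_\la$ and $\bT=\Psi_\la(T)$. The separation of \cite{K18} is
\begin{equation}\label{eq:sep}
\ov\bT=\mathcal S_1\mathcal S_2\cdots\mathcal S_{\ell-1}\bT,\qquad
\mathcal S_k=\F^{a_k}_{\ell+k-1}\cdots\F^{a_k}_{2k+1}\F^{a_k}_{2k}.
\end{equation}
Place the columns of $\ov\bT$ side by side along a horizontal line. For $1\leq k\leq\ell$, column $\ell+k$ has its last $a_k$ entries below the line, and all other entries of $\ov\bT$ lie above the line. Let $T^\body$ and $T^\tail$ be the parts above and below the line, and put $\Theta_\la(\bT)=T^\body\otimes T^\tail$.

\begin{prop}\label{prop:Theta}
The map $T\mapsto T^\body\otimes T^\tail$ is a well-defined $\mf l$-map $\KN^\g_\la\to\V_\la$. It shifts weights by a constant, and sends the highest weight element to $\emptyset\otimes H_\nu$. If $\tf_nT\neq\zero$, then $(\tf_nT)^\tail=T^\tail$.
\end{prop}

\begin{proof}
First let $\g=\mf b_n$, and follow \eqref{eq:sep} on the highest weight element of $\bT_\la$. When $\mathcal S_k$ begins, $H_{a_{k+1}},\dots,H_{a_\ell}$ occupy the columns $\ell+k+1,\dots,2\ell$, and $H_{a_1},\dots,H_{a_{k-1}}$ lie in columns $\leq2k-2$. So $\mathcal S_k$ carries $H_{a_k}$ from column $2k$ to column $\ell+k$, and before each step both neighbours of $H_{a_k}$ are empty. By Proposition \ref{prop:Psi} and Lemma \ref{lem:three}, the map $T\mapsto\ov\bT$ is an isomorphism onto a monotone component, with highest weight element $(H_{a_\ell},\dots,H_{a_1},\emptyset,\dots,\emptyset)$.

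Column $j$ of $\ov\bT$ has $b_j$ entries above the line. By monotonicity, $T^\body$ has a shape $\tau^\pi$, so $\ov\bT$ has a skew shape. The highest weight element is semistandard, and $\tf_i$ preserves this property for $i<n$ by (A1). The operator $\tf_n$ puts the smallest letter $\ov n$ on top of a column which does not contain it. The new box has no left neighbour, again by monotonicity. Hence $\tf_n$ preserves semistandardness, and it does not change the tail. So every $\ov\bT$ is semistandard. Its row reading is $T^\body\otimes T^\tail$, and (A1) shows that we have an $\mf l$-map.

For $\g=\mf c_n$ we restrict along \eqref{eq:CinB}. There are no zeros, so $b_{2k-1}=b_{2k}$ by \eqref{eq:b}, and all rows of $T^\body$ have even length.
\end{proof}

\subsection{Main result}

\begin{thm}[{Kwon \cite[Theorem 5.9]{K18}}]\label{thm:main}
Let $\g=\mf b_n$ or $\mf c_n$, let $\omega_\la$ be a dominant integral weight, and let $\bi$ be a reduced expression of $w_0$ such that $\ov\bi$ is adapted to $\Omega_0$. Then
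\[
\Xi_\la=\Phi_\la\circ\Theta_\la\circ\Psi_\la:\ \KN^\g_\la\longrightarrow\B_\bi\otimes T_{\omega_\la}
\]
is an embedding of $\g$-crystals.
\end{thm}

\begin{proof}
Put $\bd_T=\bd(T^\body\otimes T^\tail)$, and regard $\iota$ as a map $\KN^\g_\la\to\B_\bi$. It suffices to prove that $\bd_T=\iota(T)$. Both maps commute with $\te_i$ for $i<n$, the first by Propositions \ref{prop:Phi} and \ref{prop:Theta}. Both $\bd_T$ and $\iota(T)$ have weight $\wt(T)-\omega_\la$, the first by \eqref{eq:wt}. In particular, they agree on the highest weight element. For any other $T$ we use induction on the height of $\omega_\la-\wt(T)$.

{\em Case 1.} Suppose that $\te_iT\neq\zero$ for some $i<n$. Then
\[
\te_i\bd_T=\bd_{\te_iT}=\iota(\te_iT)=\te_i\iota(T),
\]
and we apply $\tf_i$.

{\em Case 2.} Suppose that $\te_iT=\zero$ for all $i<n$. Then $S=\te_nT\neq\zero$. By \eqref{eq:en}, the induction hypothesis and Proposition \ref{prop:Theta},
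\[
\iota(T)^-=\iota(S)^-=\bd_S^-=\bd_T^-.
\]
Hence $\iota(T)=\bd(V\otimes T^\tail)$, where $V\in\V^\g$ is the image under $\kappa$ of the matrix of $\iota(T)$. By \eqref{eq:wt}, $V$ and $T^\body$ have the same weight. Now $\iota(T)$ and $\bd_T$ are killed by $\te_i$ for all $i<n$. By Proposition \ref{prop:Phi}, so are $V\otimes T^\tail$ and $T^\body\otimes T^\tail$, and hence so are their first factors. Thus $V$ and $T^\body$ are highest weight elements of $\V$ of the same weight. By (A1) they are equal, and $\iota(T)=\bd_T$.
\end{proof}

\begin{rem}
The proof does not use $n$-arrows on $\V_\la$, but it also shows that $\Theta_\la$ and $\Phi_\la$ respect them separately. In \cite{K12,K18}, $\te_n$ acts on $V_1\otimes V_2$ as $\te_n^{\,\ep}$ acts on the tuple of columns of $V_1$, padded on the left with many empty columns. The $n$-signature of the padded $T^\body$ is obtained from that of $\ov\bT$ by replacing a final, possibly empty, string of $-$ by a long string of $+$. These signs $-$ belong to columns with empty body. They do not survive in $\ov\bT$, because $\te_n$ cannot make any $b_j$ negative. So $\Theta_\la$ commutes with $\te_n$.

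Next, replacing $\la$ by $\la+(k^n)$ changes neither $\V_\la$ nor $\bd$. Every $V\in\V_\la$ is obtained from $\emptyset\otimes H_\nu$ by a product of operators $\tf_i$ \cite[Proposition 3.5]{K12}. For large $k$ the same product is non-zero on the highest KN tableau, by Proposition \ref{prop:Theta} for $i<n$ and by weights for $i=n$. So $V$ is the image of a KN tableau, and Theorem \ref{thm:main} shows that $\Phi_\la$ commutes with $\te_n$.
\end{rem}

\subsection{Example}
Let $\g=\mf b_3$ and $\la=(2,2,0)$, so that $\ell=2$ and $a_1=a_2=1$. Applying $\tf_3\tf_1\tf_2^2\tf_3^2\tf_2$ to the highest weight element gives
\[
T=\begin{matrix}1&2\\0&\ov2\end{matrix}\ ,\qquad
\bT=\bigl(\{\ov2\},\{\ov3\},\{\ov3,\ov2\},\{\ov1\}\bigr).
\]
The only free letter in the two middle columns is $\ov2$, so
\[
\ov\bT=\F_2\bT=\ \begin{array}{cccc} &\ov3&\ov3&\ov1\\ \hline \rule{0pt}{2.6ex}\ov2&\ov2&&\end{array}\ .
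\]
The non-zero entries of $\kappa^{-1}(T^\body)$ are $m_{33}=m_{31}=m_{13}=1$. Hence the Lusztig datum of $T$ has $d_{\ep_3}=d_{\ep_1+\ep_3}=1$ and $d_{\ep_2-\ep_3}=2$, and all its other coordinates vanish.

\end{document}
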